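\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.3in,top=1.2in,right=1.3in,bottom=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Failure of gap rigidity]{On the failure of gap rigidity for complex ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lipschitz constants of generically finite holomorphic maps between compact complex hyperbolic surfaces are dense in $[0,1]$, even when the target is one fixed surface and the source runs over its finite unramified covers. In particular they have no positive lower bound, which answers a question of Eyssidieux and Mok in dimension two. It follows that gap rigidity fails for $(\B^2\times\B^2,\B^2\times\{0\})$ inside a single compact quotient. We also show that, for $n\leq 3$, gap rigidity fails for $\B^n$ in every bounded symmetric domain containing $\B^n\times\Delta$.
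\end{abstract}

\maketitle

\section{Introduction}

Gap rigidity was introduced by Eyssidieux--Mok \cite{EM95}. Let $D$ be a totally geodesic complex submanifold of a bounded symmetric domain $\Omega$. Consider compact complex submanifolds $S\subset\Omega/\Gamma$, where $\Gamma$ is any torsion-free discrete group of automorphisms, which are locally close to translates of $D$. The pair $(\Omega,D)$ is \emph{gap rigid} (in the complex topology) if there is an $\epsilon>0$ such that every such $S$ with second fundamental form bounded by $\epsilon$ is totally geodesic. A stronger property, gap rigidity in the Zariski topology, was established by Mok \cite{Mok02} for diagonal disks in domains of tube type and by Eyssidieux--Mok \cite{EM04} for all $(H_3)$-embeddings. Ding \cite{Ding} studied the dual problem for compact Hermitian symmetric spaces.

The basic test case on the negative side is the pair $(D\times D,D\times\{0\})$, where the nearly geodesic submanifolds are graphs of maps with small differential. Equip the unit ball $\B^n$ and its quotients with the complex hyperbolic metric, and put $\Delta=\B^1$. For a holomorphic map $f$ between such manifolds write
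\[
\Lip(f)=\sup_x\|df_x\|,
\]
so that $\Lip(f)\leq1$ by the Schwarz lemma.

\begin{theorem}[Eyssidieux--Mok {\cite[Theorems 1 and 2]{EM04}}]\label{EM}
There are branched double covers $f_\ell:S_\ell\to T_\ell$ of compact hyperbolic Riemann surfaces with $\Lip(f_\ell)\to0$. Hence gap rigidity fails for $(\Delta^2,\Delta\times\{0\})$.
\end{theorem}

When $D$ is irreducible of rank $\geq2$ there are no such examples \cite[Proposition 4]{EM04}. The remaining irreducible domains are the balls $\B^n$ with $n\geq2$, and this case was left open in \cite[end of Section 1]{EM04}. In terms of maps the problem reads as follows (see \cite{EM04,Mok07}).

\begin{question}
Let $n\geq2$. Is there a constant $c_n>0$ such that $\Lip(f)\geq c_n$ for every generically finite holomorphic map $f$ between compact quotients of $\B^n$? Is there one for all nonconstant maps?
\end{question}

The proof of Theorem \ref{EM} chooses branch points freely and then uniformizes the resulting curve. This cannot be done for $n\geq2$, where a branched cover of a ball quotient is in general not a ball quotient. Generically finite maps other than coverings are in fact hard to find. The classical examples are those of Mostow \cite{Mos} and Toledo \cite{Tol} in dimension two; see also Deraux \cite{Der}.

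In this article we show that in dimension two there is no gap at $0$, nor anywhere else.

\begin{theorem}\label{main}
There is a compact quotient $Y=\B^2/\Gamma$ with the following property. As $X$ runs over the connected finite unramified covers of $Y$, and $f$ over the generically finite holomorphic maps $X\to Y$, the numbers $\Lip(f)$ form a dense subset of $[0,1]$.
\end{theorem}

So both parts of the Question have a negative answer for $n=2$. Since the sources all cover $Y$, the graphs can be placed in one ambient manifold.

\begin{corollary}\label{fixed}
Gap rigidity fails for $(\B^2\times\B^2,\B^2\times\{0\})$. Moreover there are compact surfaces $X_\ell$ and holomorphic immersions $X_\ell\to Y\times Y$, modelled on this pair and generically finite over both factors, which are not totally geodesic and whose second fundamental forms tend to zero uniformly.
\end{corollary}

We start from one ramified map of Mostow--Toledo type whose source and target are arithmetic and commensurable. On finite covers it can be composed with itself and with Hecke correspondences. Iteration alone gives no contraction, because the map is an isometry along certain compact geodesic curves. The main step is to show that there are only finitely many such curves and that the unitary group attached to each of them is compact at some finite place. A Hecke correspondence which is large at these places leaves no isometric direction in the composite. Its real component can still be prescribed approximately, and this gives the density.

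If maps of rank one are allowed, a simpler form of the argument reaches dimension three.

\begin{theorem}\label{three}
Let $1\leq n\leq3$. There are a compact quotient $Y_n$ of $\B^n$, a compact hyperbolic Riemann surface $T$, finite unramified covers $X_\ell\to Y_n$ and nonconstant holomorphic maps $f_\ell:X_\ell\to T$ with $\Lip(f_\ell)\to0$. Consequently gap rigidity fails for $(\Omega,\B^n\times\{0\})$ whenever $\B^n\times\Delta$ is a totally geodesic complex submanifold of $\Omega$, and in particular for $(\B^n\times\B^n,\B^n\times\{0\})$.
\end{theorem}

\begin{remark}
We claim no novelty for the initial maps between Deligne--Mostow quotients. They belong to the constructions of \cite{Mos,Tol,Der} and, for maps onto curves, of Livn\'e \cite{Liv}. We include their proofs because we need precise information about them. Alternating unramified covers with ramified maps is an idea used for curves, with a different aim, by Bogomolov--Tschinkel \cite{BT}.
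\end{remark}

\begin{remark}
We do not settle the Question for generically finite maps when $n\geq3$, and we do not treat $n\geq4$. Nor do we decide gap rigidity for $(\B^N,\B^n)$ with $N>n\geq2$. For nearly geodesic holomorphic curves in quotients of $\B^2$ of infinite volume, see Bronstein \cite{Bro}.
\end{remark}

Section \ref{prel} collects what we need about maps between balls and about Deligne--Mostow lattices. Theorem \ref{main} is proved in Section \ref{dense}. Corollary \ref{fixed} and Theorem \ref{three} are proved in Section \ref{failure}.

\section{Preliminaries}\label{prel}

\subsection{Holomorphic maps between balls}
We use the K\"ahler form
\[
\omega=-\sqrt{-1}\,\partial\bar\partial\log(1-|z|^2)
\]
on $\B^n$. A \emph{complex geodesic} is a nonempty intersection of $\B^n$ with a complex affine line. The group $U(n,1)$ acts transitively on the unit tangent vectors. The following is the equality case of the Schwarz lemma (compare \cite[Proposition 4.7]{CLN}).

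\begin{lemma}\label{schwarz}
Let $f:\B^n\to\B^n$ be holomorphic. If $|df(u)|=|u|$ for a tangent vector $u\neq0$, then $f$ maps the complex geodesic tangent to $u$ isometrically onto a complex geodesic. If $f^*\omega=\omega$ at one point, then $f$ is an automorphism.
\end{lemma}

\begin{proof}
After composing with automorphisms we may assume that $u$ is based at $0$, that $f(0)=0$ and that $u=df(u)=e_1$. The first component of $f(te_1)$ is a self-map of $\Delta$ fixing $0$ with derivative $1$, so it equals $t$. As $|f(te_1)|\leq|t|$, the other components vanish. If $f(0)=0$ and $df_0$ is unitary, the same argument on each line through $0$ gives $f=df_0$.
\end{proof}

\begin{lemma}\label{graph}
Let $f:\B^n\to\B^N$ be a nonconstant holomorphic map, equivariant for a homomorphism from a cocompact lattice of $\Aut(\B^n)$ to $\Aut(\B^N)$. Suppose that $\Lip(f)\leq\epsilon<1$. Then the graph of $f$ is not totally geodesic. It is locally $C\epsilon$-close to translates of $\B^n\times\{0\}$, and its second fundamental form is bounded by $C\epsilon$, where $C$ depends only on $n$ and $N$.
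\end{lemma}

\begin{proof}
Move a given point of the graph to the origin, so that $f(0)=0$. Then $|f(z)|\leq\epsilon\operatorname{artanh}|z|$. By the Cauchy estimates, $f$ and its first two derivatives are $O(\epsilon)$ on $\{|z|\leq\frac12\}$. The Christoffel symbols vanish at the origin, so the second fundamental form there is the normal component of $(0,\partial^2f(0))$. This proves the estimates.

A totally geodesic complex submanifold of $\B^n\times\B^N$ through the origin is a linear section. So if the graph is totally geodesic, then $f$ is linear of norm at most $\epsilon$, and its image is relatively compact. In that case $f^*\omega^{}\wedge\omega^{n-1}/\omega^n$ tends to $0$ at the boundary of $\B^n$. This function is invariant under a cocompact lattice, so it vanishes and $f$ is constant, a contradiction.
\end{proof}

\subsection{Deligne--Mostow lattices}
Let $n\geq2$, and let $\mu=(\mu_1,\dots,\mu_{n+3})$ be rational numbers in $(0,1)$ with sum $2$, no subfamily of which has sum $1$. Assume that
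\begin{equation}\label{INT}
m_{ij}:=(1-\mu_i-\mu_j)^{-1}\in\mathbb{Z}\qquad\text{whenever }\mu_i+\mu_j<1 .
\end{equation}
Let $M$ be the moduli space of $n+3$ distinct ordered points $z_i\in\PP^1$. Let $Q_\mu\supset M$ be the compactification in which points may coincide as long as their total weight is less than $1$. Its boundary is the union of the irreducible divisors $D_{ij}=\{z_i=z_j\}$ with $\mu_i+\mu_j<1$. Let $\gamma_{ij}\in\pi_1(M)$ be a loop along which $z_i$ turns once around $z_j$. We write $\langle x\rangle$ for the fractional part of $x$.

\begin{theorem}[Deligne--Mostow {\cite[Sections 2 and 9--12]{DM}}]\label{DM}
There are a cocompact lattice $\Gamma_\mu\subset PU(n,1)$ and a surjection $\rho_\mu:\pi_1(M)\to\Gamma_\mu$ with the following properties.
\begin{enumerate}
\item $\B^n/\Gamma_\mu\cong Q_\mu$. The quotient map $q_\mu:\B^n\to Q_\mu$ is unramified over $M$, with monodromy $\rho_\mu$, and has branching order $m_{ij}$ along $D_{ij}$.
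\item For all $i\neq j$, the order of $\rho_\mu(\gamma_{ij})$ is the denominator of $\mu_i+\mu_j$.
\item Let $d$ be the common denominator of the $\mu_i$ and $\zeta=e^{2\pi\sqrt{-1}/d}$. The ball is the one associated with a Hermitian form $h_\mu$ of rank $n+1$ over $\Q(\zeta)$, and $\Gamma_\mu$ comes from a group of isometries of $h_\mu$ preserving a $\mathbb{Z}[\zeta]$-lattice. At the embedding $\zeta\mapsto\zeta^a$ the form has, up to sign, signature $(s-1,n+2-s)$, where $s=\sum_i\langle a\mu_i\rangle$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{extend}
Suppose that $\mu_i+\mu_j<1$ for all $i\neq j$. Let $\widetilde M$ be the universal cover of $M$, and let $p:\widetilde M\to\B^N$ be holomorphic and equivariant for a homomorphism $\rho':\pi_1(M)\to\Aut(\B^N)$. If $\rho'(\gamma_{ij})^{m_{ij}}=1$ for all $i\neq j$, then $\rho'$ factors through $\Gamma_\mu$, and $p$ induces an equivariant holomorphic map $\B^n\to\B^N$.
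\end{lemma}

\begin{proof}
The set $B^\circ=q_\mu^{-1}(M)$ is the complement of an analytic hypersurface in the simply connected manifold $\B^n$. Hence $\pi_1(B^\circ)=\ker\rho_\mu$ is generated by meridians of this hypersurface, which are conjugates of the $\gamma_{ij}^{m_{ij}}$. Thus $\rho'$ factors through $\Gamma_\mu$, and $p$ descends to $B^\circ$. Being bounded, it extends holomorphically to $\B^n$. The extension takes values in the open ball by the maximum principle.
\end{proof}

\section{Density of the Lipschitz constants}\label{dense}

\subsection{A ramified map within one commensurability class}
Consider the weights
\[
\mu=\tfrac18(3,3,3,3,4),\qquad \nu=\tfrac18(1,3,3,3,6).
\]
Both satisfy \eqref{INT}, and neither has a subfamily with sum $1$. Put $\zeta=e^{2\pi\sqrt{-1}/8}$, $F=\Q(\sqrt2)$ and $E=\Q(\zeta)=F(\sqrt{-1})$.

\begin{lemma}\label{commensurable}
After multiplication by elements of $F^*$, the forms $h_\mu$ and $h_\nu$ are isometric over $E$. The resulting form $h$ has signature $(2,1)$ at the first real place of $F$ and is positive definite at the second.
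\end{lemma}

\begin{proof}
The two real places of $F$ correspond to $a=1$ and $a=3$ in Theorem \ref{DM}(3). The fractional parts of $3\mu$ and $3\nu$ are $\frac18(1,1,1,1,4)$ and $\frac18(3,1,1,1,2)$, and both have sum $1$. So both forms are definite at the second place. Elements of $F^*$ realize all combinations of signs, so we may assume that both forms have the stated signatures.

Then $b=\det h_\mu/\det h_\nu$ is totally positive, and $\det(bh_\nu)=b^2\det h_\mu$, where $b^2$ is a norm from $E$. By Landherr's theorem \cite{Lan}, Hermitian forms over $E$ are classified by the rank, the signatures and the determinant modulo norms. Hence $bh_\nu\cong h_\mu$.
\end{proof}

We identify both balls with the ball of negative lines of $(E^3\otimes_E\mathbb{C},h)$. Let $G=U(h)$, regarded as an algebraic group over $F$, and let
\[
\Gamma=\{\gamma\in G(F)\cap GL_3(\mathcal{O}_E):\gamma\equiv1 \bmod 3\}.
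\]
This group is torsion-free by Minkowski's lemma. It is a cocompact lattice in $U(2,1)$ because $h$ is definite at the second place. Its scalar elements are roots of unity, hence trivial, so it embeds in $PU(2,1)$. The stabilizers of any two $\mathcal O_E$-lattices are commensurable. Therefore $G(F)$ commensurates $\Gamma$, and the lattices $\Gamma_\mu$, $\Gamma_\nu$ are commensurable with $\Gamma$ by Theorem \ref{DM}(3). The surface of Theorem \ref{main} is
\[
Y=\B^2/\Gamma .
\]

Let $\mathcal S$ be the set of holomorphic maps $\varphi:\B^2\to\B^2$ such that
\begin{itemize}
\item the Jacobian of $\varphi$ is not identically zero, and
\item there are a subgroup $\Lambda\subset\Gamma$ of finite index and a homomorphism $\rho:\Lambda\to\Gamma$ with $\varphi\circ\gamma=\rho(\gamma)\circ\varphi$ for all $\gamma\in\Lambda$.
\end{itemize}
Such a map descends to a generically finite holomorphic map $\B^2/\Lambda\to Y$. By compactness the supremum defining $\Lip(\varphi)$ is attained.

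The set $\mathcal S$ contains the automorphisms defined by $G(F)$. It is also closed under composition. Indeed, let $\varphi_i$ be equivariant for $\rho_i:\Lambda_i\to\Gamma$, $i=1,2$. Then $\varphi_1\circ\varphi_2$ is equivariant for the finite index subgroup $\rho_2^{-1}(\Lambda_1)$. Its Jacobian is not identically zero because the image of $\varphi_2$ contains an open set.

\begin{proposition}\label{seed}
There is an $f\in\mathcal S$ which is not an automorphism and has $\Lip(f)=1$.
\end{proposition}

\begin{proof}
Let $j\neq k$ denote indices in $\{2,3,4\}$. By Theorem \ref{DM}(2) the local monodromies have the following orders.
\[
\begin{array}{c|cccc}
 & \gamma_{1j} & \gamma_{jk} & \gamma_{15} & \gamma_{j5}\\ \hline
\rho_\mu & 4 & 4 & 8 & 8\\
\rho_\nu & 2 & 4 & 8 & 8
\end{array}
\]
All sums $\mu_a+\mu_b$ are less than $1$, and each entry in the second row divides the one above it. Apply Lemma \ref{extend} to the covering $\widetilde M\to q_\nu^{-1}(M)\subset\B^2$. We obtain a homomorphism $\rho:\Gamma_\mu\to\Gamma_\nu$ and a $\rho$-equivariant holomorphic map $f:\B^2\to\B^2$ with $q_\nu\circ f=q_\mu$ over $M$. In particular $f$ is a local biholomorphism over $M$. Taking
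\[
\Lambda=\Gamma\cap\rho^{-1}(\Gamma\cap\Gamma_\nu)
\]
shows that $f\in\mathcal S$. The nontrivial element $\rho_\mu(\gamma_{12})^2$ lies in $\ker\rho$, so $f$ is not injective.

Let $U\subset Q_\mu$ be the complement of the six divisors $D_{1j}$ and $D_{j5}$. The configurations in $U$ are also allowed for $\nu$, so $U$ is an open subset of $Q_\nu$ as well. By continuity $q_\nu\circ f=q_\mu$ over $U$. The maps $q_\mu$ and $q_\nu$ have the same branching orders along the divisors $D_{15}$ and $D_{jk}$ which make up $U\setminus M$. So $f$ is unramified at a general point of every curve in $q_\mu^{-1}(U)$. The zero set of its Jacobian is a divisor, and therefore does not meet $q_\mu^{-1}(U)$.

Any three of the weights $\mu_a$ have sum greater than $1$, so the compact curve $D_{15}$ is contained in $U$. Let $C$ be a component of its preimage in $\B^2/\Lambda$. The function
\[
J=\frac{f^*\omega^2}{\omega^2}=|\det f'|^2\,\frac{(1-|z|^2)^3}{(1-|f|^2)^3}
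\]
descends to $\B^2/\Lambda$ and is positive near $C$. There it satisfies
\[
\sqrt{-1}\,\partial\bar\partial\log J=3(f^*\omega-\omega)\leq0 .
\]
The left side has integral zero over $C$. Hence $f^*\omega=\omega$ on the tangent vectors of $C$, and $\Lip(f)=1$.
\end{proof}

We fix this map $f$, together with $\rho:\Lambda\to\Gamma$, for the rest of the section.

\subsection{The isometric geodesics}
Let $\mathcal Z$ be the set of complex geodesics which $f$ maps isometrically onto complex geodesics. It is invariant under $\Lambda$. By Lemma \ref{schwarz}, a vector $u\neq0$ satisfies $|df(u)|=|u|$ exactly when it is tangent to a member of $\mathcal Z$.

\begin{lemma}\label{finite}
The set $\mathcal Z$ consists of finitely many $\Lambda$-orbits. The stabilizer in $\Lambda$ of each $C\in\mathcal Z$ acts cocompactly on $C$.
\end{lemma}

\begin{proof}
The form $\eta=\omega-f^*\omega$ is semipositive and descends to $X=\B^2/\Lambda$. Since $f$ is not an automorphism, $\eta$ vanishes at no point, by Lemma \ref{schwarz}. Its null space at each point therefore has dimension at most one. It follows that distinct members of $\mathcal Z$ are disjoint.

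Let $C\in\mathcal Z$, and let $H\cong SU(1,1)$ be the corresponding subgroup of $PU(2,1)$. It is generated by unipotent elements. By Ratner's theorem \cite{Rat}, the closure of $\Lambda H$ in $\Lambda\backslash PU(2,1)$ is a closed orbit $\Lambda H'$ of a closed connected subgroup $H'\supset H$. The only such subgroups are $H$, the full stabilizer of $C$, and $PU(2,1)$. In the last case the tangent vectors of $C$ are dense in the tangent bundle of $X$, which forces $\eta=0$. So one of the first two cases occurs, and the stabilizer of $C$ in $\Lambda$ is cocompact.

The $\Lambda$-orbits in $\mathcal Z$ thus correspond to pairwise disjoint smooth compact geodesic curves $\overline C\subset X$. For such a curve $\deg K_{\overline C}=\frac23K_X\cdot\overline C$, so adjunction gives
\[
\overline C^{\,2}=-\tfrac13K_X\cdot\overline C<0 .
\]
Disjoint curves of negative self-intersection have linearly independent classes in $H^2(X,\mathbb{R})$. Hence there are only finitely many.
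\end{proof}

Every complex geodesic has the form $C_v=\PP(v^\perp)\cap\B^2$ with $h(v,v)>0$, and it determines the line $[v]$. We call it \emph{rational} if $v$ can be chosen in $E^3$.

\begin{lemma}\label{rational}
There are finitely many rational geodesics $C_{v_1},\dots,C_{v_r}$ and $C_{v'_1},\dots,C_{v'_r}$ such that
\[
\mathcal Z\subset\bigcup_i\Gamma\cdot C_{v_i},\qquad
\{f(C):C\in\mathcal Z\}\subset\bigcup_j\Gamma\cdot C_{v'_j}.
\]
\end{lemma}

\begin{proof}
Take representatives $C_{v_i}$ of the $\Lambda$-orbits in $\mathcal Z$, and put $C_{v'_i}=f(C_{v_i})$. The inclusions follow from equivariance. On $C_{v_i}$ the map $f$ is an equivariant isometry. Hence each of these $2r$ geodesics has a cocompact stabilizer in $\Gamma$.

Let $C_v$ be any geodesic with this property. The commutator subgroup of its stabilizer fixes $v$ and acts on $v^\perp$ through $SU(1,1)$. It contains an element $\gamma$ which is hyperbolic on $C_v$. The eigenvalues of $\gamma$ on $v^\perp$ do not have modulus $1$, so $\ker(\gamma-1)=\mathbb{C}v$. Since $\gamma$ has entries in $E$, this line is defined over $E$.
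\end{proof}

\subsection{Separating the geodesics at finite places}
For a place $w$ of $F$ we write $G_w=G(F_w)$. The next lemma is where we use that $[F:\Q]$ is even.

\begin{lemma}\label{place}
Let $C_v$ be a rational geodesic, with $v\in E^3$. There is a finite place $w$ of $F$ such that $G_w$ is noncompact and the stabilizer of the line $[v]$ in $G_w$ is compact.
\end{lemma}

\begin{proof}
Let $\delta\in F^*$ be the determinant of the binary Hermitian space $v^\perp$. This space is isotropic over $F_w$ if and only if $-\delta$ is a norm from $F_w(\sqrt{-1})$, that is, if and only if the Hilbert symbol $(-\delta,-1)_w$ equals $1$. At the first real place $v^\perp$ has signature $(1,1)$, so the symbol is $1$. At the second it is definite, so the symbol is $-1$.

By the product formula the symbol is $-1$ at some finite place $w$. Then $E\otimes_FF_w$ is a field and $v^\perp$ is anisotropic over it. The stabilizer of $[v]$ is the product of the unitary groups of the anisotropic spaces $[v]$ and $v^\perp$, so it is compact. On the other hand $h$ defines a quadratic form in six variables over the $p$-adic field $F_w$. Such a form is isotropic, so $G_w$ is noncompact.
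\end{proof}

We also use weak approximation for $G$: the group $G(F)$ is dense in $\prod_{w\in W}G_w$ for every finite set $W$ of places. This follows from the Cayley transform, which is a birational map over $F$ from the Lie algebra of $G$ to $G$ (see \cite[Chapter 7]{PR}).

\begin{proposition}\label{contract}
The elements $g\in G(F)$ with $\Lip(f\circ g\circ f)<1$ are dense in $U(2,1)$.
\end{proposition}

\begin{proof}
Take $v_i$ and $v'_j$ as in Lemma \ref{rational}. For each $i$, choose a place $w_i$ for $v_i$ by Lemma \ref{place}. The closure $K_i$ of $\Gamma$ in $G_{w_i}$ is compact, because the elements of $\Gamma$ have integral entries. The set
\[
T_{ij}=\{g\in G_{w_i}:g[v'_j]=[v_i]\}
\]
is empty or a coset of the stabilizer of $[v_i]$, so it is compact. Hence $K_iT_{ij}K_i$ is compact.

For each $w\in\{w_1,\dots,w_r\}$, let $O_w$ be the complement in $G_w$ of all the sets $K_iT_{ij}K_i$ with $w_i=w$. It is open, and it is nonempty because $G_w$ is noncompact. By weak approximation, the elements $g\in G(F)$ which lie in every $O_w$ are dense in $U(2,1)$. We show that $\Lip(f\circ g\circ f)<1$ for each of them.

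Suppose not. Since $f\circ g\circ f\in\mathcal S$, the supremum is attained, and the norm of some $u\neq0$ is preserved. None of the three maps increases norms. Hence $u$ is tangent to some $C\in\mathcal Z$, and the image of $u$ under $g\circ f$ is tangent to some $C'\in\mathcal Z$. This image is also tangent to the complex geodesic $g(f(C))$, so $g(f(C))=C'$.

By Lemma \ref{rational} this means that $g\gamma'[v'_j]=\gamma[v_i]$ for some $i,j$ and some $\gamma,\gamma'\in\Gamma$. Then $\gamma^{-1}g\gamma'\in T_{ij}$, so $g\in K_iT_{ij}K_i$. This contradicts $g\in O_{w_i}$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{lemma}\label{align}
Let $\varphi_1,\varphi_2\in\mathcal S$ and $\epsilon>0$. There is a nonempty open set $O\subset U(2,1)$ such that, for all $g\in O$,
\[
\Lip(\varphi_1)\Lip(\varphi_2)-\epsilon<\Lip(\varphi_1\circ g\circ\varphi_2)\leq\Lip(\varphi_1)\Lip(\varphi_2).
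\]
\end{lemma}

\begin{proof}
The upper bound holds for every $g$. Choose unit vectors $u_i$ with $|d\varphi_i(u_i)|=\Lip(\varphi_i)>0$. Choose $g_0\in U(2,1)$ sending $d\varphi_2(u_2)/\Lip(\varphi_2)$ to $u_1$. The function
\[
g\longmapsto|d(\varphi_1\circ g\circ\varphi_2)(u_2)|
\]
is continuous and takes the value $\Lip(\varphi_1)\Lip(\varphi_2)$ at $g_0$. So a small neighbourhood of $g_0$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma\subset[0,1]$ be the closure of $\{\Lip(\varphi):\varphi\in\mathcal S\}$. The set $\mathcal S$ is closed under composition and contains $G(F)$, which is dense in $U(2,1)$. By Lemma \ref{align}, $\Sigma$ is therefore closed under multiplication.

Let $\epsilon>0$. Apply Lemma \ref{align} with $\varphi_1=\varphi_2=f$, recalling that $\Lip(f)=1$. By Proposition \ref{contract} there is a $g\in G(F)$ such that $t=\Lip(f\circ g\circ f)$ satisfies
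\[
1-\epsilon<t<1 .
\]
All positive powers of $t$ belong to $\Sigma$. They decrease to $0$ in steps smaller than $\epsilon$, so every point of $[0,1]$ is within $\epsilon$ of $\Sigma$. As $\epsilon$ is arbitrary and $\Sigma$ is closed, $\Sigma=[0,1]$.
\end{proof}

\begin{remark}
The Lipschitz constant can be made to decay like a power of the volume. Take $\varphi\in\mathcal S$ with $\Lip(\varphi)=c<1$, equivariant for $\rho:\Lambda\to\Gamma$ with $[\Gamma:\Lambda]=d\geq2$. Put $\Lambda_1=\Lambda$ and $\Lambda_{\ell+1}=\rho^{-1}(\Lambda_\ell)$, so that $d_\ell=[\Gamma:\Lambda_\ell]\leq d^\ell$. The $\ell$-th iterate of $\varphi$ gives a map $f_\ell:\B^2/\Lambda_\ell\to Y$ with
\[
d_\ell^{-1/4}\leq\Lip(f_\ell)\leq c^\ell\leq d_\ell^{-\alpha},\qquad \alpha=\frac{\log(1/c)}{\log d}>0 .
\]
The lower bound holds for every surjective holomorphic map from a cover of degree $d_\ell$, by comparison of volumes. So a power law is the fastest possible decay.
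\end{remark}

\section{Failure of gap rigidity}\label{failure}

\subsection{The product of two balls}

\begin{proof}[Proof of Corollary \ref{fixed}]
By Theorem \ref{main} there are finite unramified covers $\pi_\ell:X_\ell\to Y$ and generically finite holomorphic maps $f_\ell:X_\ell\to Y$ with $\Lip(f_\ell)\to0$. The graph of $f_\ell$ is a compact submanifold of $X_\ell\times Y$. By Lemma \ref{graph}, for large $\ell$ it is modelled on $(\B^2\times\B^2,\B^2\times\{0\})$ and is not totally geodesic, and its second fundamental form is $O(\Lip(f_\ell))$. So gap rigidity fails. The covering $X_\ell\times Y\to Y\times Y$ is a local isometry, and composing with it gives the required immersions $(\pi_\ell,f_\ell)$.
\end{proof}

\begin{remark}
The ambient manifold can also be a fixed compact quotient of an irreducible domain. The group $\Gamma\times\Gamma$ lies in the congruence subgroup of level $3$ of $U(h\oplus h)$, which is a torsion-free cocompact lattice in $U(4,2)$. Thus $Y\times Y$ has a totally geodesic immersion into a compact quotient of the type I domain $D^{I}_{4,2}$, and we may compose the maps $(\pi_\ell,f_\ell)$ with it.
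\end{remark}

\subsection{Balls of dimension at most three}
Write $T(a,b,c)$ for the Fuchsian triangle group of signature $(a,b,c)$. Doubling a triangle along a side shows that $T(a,a,b)$ is conjugate to a subgroup of index two in $T(2,a,2b)$. So we may regard both $T(2,8,8)$ and $T(4,4,4)$ as subgroups of index two in $\Theta=T(2,4,8)$.

\begin{lemma}\label{disk}
There is a nonconstant holomorphic map $\varphi:\Delta\to\Delta$ with $\Lip(\varphi)<1$ which is equivariant for a homomorphism $T(2,8,8)\to\Theta$.
\end{lemma}

\begin{proof}
The identity of $\PP^1$ is a morphism from the orbifold with cone orders $(2,8,8)$ to the one with cone orders $(2,4,8)$. Let $\varphi$ be its lift to the universal covers. It is ramified over the second cone point, so it is not an automorphism. By Lemma \ref{schwarz}, $\|d\varphi\|<1$ everywhere, and cocompactness gives $\Lip(\varphi)<1$.
\end{proof}

\begin{lemma}\label{fibration}
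For $1\leq n\leq3$ there are a cocompact lattice $\Gamma_n\subset PU(n,1)$ and a nonconstant holomorphic map $\psi:\B^n\to\Delta$ which is equivariant for a homomorphism $\Gamma_n\to\Theta$.
\end{lemma}

\begin{proof}
For $n=1$ take the identity. For $n=2$ and $n=3$ take $\Gamma_n=\Gamma_\mu$, with
\[
\mu=\tfrac18(3,3,3,3,4)\qquad\text{and}\qquad\mu=\tfrac18(3,3,3,3,3,1)
\]
respectively. These weights satisfy the hypotheses of Theorem \ref{DM}, and all sums of two weights are less than $1$. The cross-ratio of $z_1,\dots,z_4$ maps $M$ onto $\PP^1\setminus\{0,1,\infty\}$, which is the regular part of $\Delta/T(4,4,4)$. It lifts to a holomorphic map $\widetilde M\to\Delta$, equivariant for a homomorphism $\rho':\pi_1(M)\to T(4,4,4)$.

If $i,j\leq4$, then $\gamma_{ij}$ is sent to a loop around a puncture, so $\rho'(\gamma_{ij})$ has order $4=m_{ij}$. For all other pairs $\rho'(\gamma_{ij})=1$. Lemma \ref{extend} now gives $\psi$.
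\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $\varphi^\ell$ be the $\ell$-th iterate of the map in Lemma \ref{disk}. As in Section \ref{dense}, it is equivariant for a homomorphism from a finite index subgroup of $\Theta$ to $\Theta$. Hence $\psi_\ell=\varphi^\ell\circ\psi$ is equivariant for a homomorphism $\rho_\ell$ from a finite index subgroup of $\Gamma_n$ to $\Theta$. It is nonconstant, and
\[
\Lip(\psi_\ell)\leq\Lip(\varphi)^\ell\longrightarrow0 .
\]
Fix torsion-free subgroups $\Gamma'\subset\Gamma_n$ and $\Theta'\subset\Theta$ of finite index, and put $\Lambda_\ell=\Gamma'\cap\rho_\ell^{-1}(\Theta')$. The first assertion holds with $Y_n=\B^n/\Gamma'$, $T=\Delta/\Theta'$ and $X_\ell=\B^n/\Lambda_\ell$.

Now let $\B^n\times\Delta\subset\Omega$ be a totally geodesic complex submanifold. The embedding is equivariant for a homomorphism $SU(n,1)\times SU(1,1)\to\Aut(\Omega)$ with finite kernel and closed image. The group $\{(\gamma,\rho_\ell(\gamma)):\gamma\in\Lambda_\ell\}$ is discrete. Its preimage in $SU(n,1)\times SU(1,1)$ is finitely generated and linear, so it has a torsion-free subgroup of finite index by Selberg's lemma.

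The image of this subgroup in $\Aut(\Omega)$ is a torsion-free discrete group $\Pi_\ell$, which preserves the graph of $\psi_\ell$ and acts cocompactly on it. The graph therefore defines a compact complex submanifold $S_\ell\subset\Omega/\Pi_\ell$. The metric of $\Omega$ restricts to a product of fixed multiples of the standard metrics on $\B^n$ and $\Delta$, so Lemma \ref{graph} applies with a different constant. For large $\ell$, the submanifold $S_\ell$ is modelled on $(\Omega,\B^n\times\{0\})$ and is not totally geodesic, and its second fundamental form tends to zero uniformly.

Finally, $\B^n\times\Delta$ is totally geodesic in $\B^n\times\B^n$, which gives the last assertion.
\end{proof}

\end{document}
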